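# Serre's conditions for conormal modules of monomial ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be a monomial ideal in a polynomial ring $S$, and assume that $I$ is generically a complete intersection. For all $1\le r<q$ we determine when $I^r/I^q$ satisfies Serre's condition $(S_2)$. For $q\ge3$ this happens exactly when $I$ is a complete intersection. For $I/I^2$ it happens exactly when $S/I$ is quasi-Gorenstein and $I^2=I^{(2)}$. It follows that, over any fixed field, $S/I$ is Gorenstein whenever $I/I^2$ or $S/I^2$ is Cohen–Macaulay. This answers a question of Rinaldo, Terai and Yoshida. We also show that no fixed Serre condition forces $I/I^2$ to be Cohen–Macaulay.

## 1. Introduction

Let $k$ be any field, $S=k[x_1,\dots,x_n]$ and $\mathfrak m=(x_1,\dots,x_n)$. Let $I$ be a nonzero proper monomial ideal. We use the following terminology.

- A module $M$ satisfies $(S_\ell)$ if $\operatorname{depth}M_P\ge\min\{\ell,\dim M_P\}$ for all $P\in\operatorname{Supp}M$.
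- $I$ is *generically a complete intersection* if $I_P$ is a complete intersection for each minimal prime $P$ of $I$. Every squarefree monomial ideal has this property.
- Symbolic powers are taken with respect to the minimal primes.
- $S/I$ is *quasi-Gorenstein* if $\operatorname{Ext}^c_S(S/I,S)\cong S/I$, where $c=\operatorname{ht}I$. Such a ring satisfies $(S_2)$ and is Gorenstein at every prime at which it is Cohen–Macaulay.

### Previously known results

Hà and Minh [HM] proved the following for squarefree $I=I_\Delta$ and $1\le r<q$ with $q\ge3$. The module $I^r/I^q$ is Cohen–Macaulay if and only if $I$ is a complete intersection, and $I^{(r)}/I^{(q)}$ is Cohen–Macaulay if and only if $\Delta$ is a matroid. For the remaining pair $(r,q)=(1,2)$, they showed that Cohen–Macaulayness of $I/I^2$ implies $I^2=I^{(2)}$. The corresponding theorems for the rings $S/I^q$ and $S/I^{(q)}$, with $I$ squarefree and $q\ge3$, are due to Terai and Trung [TT], who also treated $(S_2)$.

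The pair $(1,2)$ belongs to an older problem, which stems from a conjecture of Vasconcelos (see [MX, Question 1.1]). If a perfect ideal is generically a complete intersection and its conormal module is Cohen–Macaulay, must the ideal be Gorenstein?

Rinaldo, Terai and Yoshida [RTY] proved that $S/I_\Delta$ is Gorenstein if $S/I_\Delta^2$ is Cohen–Macaulay over *every* field. Their proof passes through characteristic $2$, and at the end of their Section 2 they ask whether one fixed field suffices. Mantero and Xie [MX, Theorem 3.2] extended the result to monomial ideals, keeping the hypothesis on every field. They also showed that the answer is negative for general ideals.

For edge ideals, Hoang and Trung [HT] showed that $S/I^2$ is Cohen–Macaulay exactly for triangle-free Gorenstein graphs. Hoang, Rinaldo and Terai [HRT] showed that $(S_2)$ suffices in that case. They also gave a Gorenstein squarefree monomial ideal for which $S/I^2$ satisfies $(S_2)$ but is not Cohen–Macaulay.

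### New results

**Theorem A.** *Let $I$ be a monomial ideal that is generically a complete intersection, and let $1\le r<q$.*

1. *For every $\ell\ge2$, the module $I^r/I^q$ satisfies $(S_\ell)$ if and only if $S/I^q$ does.*
2. *If $q\ge3$, then $I^r/I^q$ satisfies $(S_2)$ if and only if it is Cohen–Macaulay, if and only if $I$ is a complete intersection.*
3. *$I/I^2$ satisfies $(S_2)$ if and only if $S/I$ is quasi-Gorenstein and $I^2=I^{(2)}$. This condition does not depend on $k$.*
4. *If $I/I^2$, or equivalently $S/I^2$, is Cohen–Macaulay, then $S/I$ is Gorenstein.*

Theorem A strengthens the main theorem of [HM] in three ways. It allows nonsquarefree ideals, it assumes only $(S_2)$, and it includes the exceptional pair. Part (4) answers the question of [RTY]. It also settles Vasconcelos's problem for monomial ideals over every field, without assuming that $S/I$ is Cohen–Macaulay. The generic hypothesis cannot be dropped: for $I=\mathfrak m^2$, every $I^r/I^q$ has finite length and so is Cohen–Macaulay.

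In contrast with part (2), no Serre condition implies that $I/I^2$ is Cohen–Macaulay.

**Theorem B.** *For every $d\ge4$ there is a squarefree monomial ideal $I$ such that, over every field, $S/I$ is Gorenstein of dimension $d$, and $I/I^2$ satisfies $(S_{d-1})$ but is not Cohen–Macaulay.*

In view of the example in [HRT], we claim no novelty for $d=4$. Finally, there is a symbolic counterpart of Theorem A.

**Theorem C.** *Let $I=I_\Delta$, $1\le r<q$ and $\ell\ge2$. Then $I^{(r)}/I^{(q)}$ satisfies $(S_\ell)$ if and only if $S/I^{(q)}$ does. For $q\ge3$, this holds if and only if $\Delta$ is a matroid.*

The main new ingredient is Proposition 3.5: a normal pseudomanifold with $I_\Delta^2=I_\Delta^{(2)}$ is orientable. We do not know whether "quasi-Gorenstein" can be replaced by "Gorenstein" in Theorem A(3).

## 2. Preliminaries and a depth formula

A *link* of $\Delta$ is the link of any face, including the empty face. Variables lying in $I_\Delta$ are not vertices of $\Delta$. *Nonfaces* are taken inside the vertex set. A *circuit* is a minimal nonface, so it has at least two elements. We write $F+a$ for $F\cup\{a\}$ and $F-a$ for $F\setminus\{a\}$, and we often write small sets as words.

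We use two conditions on $\Delta$.

**(D)** In every link of dimension at least $1$, any two nonadjacent vertices have a common neighbor.

**(T)** For all nonfaces $N_1,N_2,N_3$ there are nonfaces $N,N'$ with
$$N\cup N'\subseteq N_1\cup N_2\cup N_3,\qquad N\cap N'\subseteq N_1\cap N_2\cap N_3.$$

Both pass to links. For (T) and $\operatorname{lk}F$, add $F$ to each $N_i$ and then remove $F$ from $N$ and $N'$. We mostly use the following consequence of (T): *if three circuits have empty intersection, then their union contains two disjoint circuits.*

We quote four results.

**(Q1)** For a monomial ideal $J$, $\operatorname{depth}S/\sqrt J\ge\operatorname{depth}S/J$ [HTT].

**(Q2)** $I_\Delta^2=I_\Delta^{(2)}$ if and only if (T) holds [RTY, Introduction and Theorem 4.3].

**(Q3)** $S/I_\Delta^{(2)}$ satisfies $(S_2)$ if and only if (D) holds [RTY, Corollary 3.3]. Purity is assumed there, but each of the two conditions implies it.

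**(Q4)** Let $q\ge3$. If $S/I_\Delta^q$ satisfies $(S_2)$, then $I_\Delta$ is a complete intersection. If $S/I_\Delta^{(q)}$ satisfies $(S_2)$, then $\Delta$ is a matroid. For a matroid, every $S/I_\Delta^{(t)}$ is Cohen–Macaulay [TT, Theorems 3.6 and 4.3].

Results (Q2)–(Q4) are published for ideals containing no variable. This restriction is harmless, because $S[y]/(I,y)^q\cong\bigoplus_{t=1}^qS/I^t$ as $S$-modules, and likewise for symbolic powers.

Also, [TT] assumes $\dim\Delta\ge1$. If $\dim\Delta\le0$, then $\Delta$ is a matroid. In that case either $I_\Delta$ is a complete intersection, or $\Delta$ has three vertices $1,2,3$ and $(x_1x_2)^{q-1}x_3\in I_\Delta^{(q)}\setminus I_\Delta^q$. So (Q4) holds there too.

The next lemma uses the Tor-vanishing method of Nguyen and Vu [NV].

**Lemma 2.1.** *Let $1\le r<q$. Let $(K,J)=(I^r,I^q)$ with $I$ monomial, or $(K,J)=(I^{(r)},I^{(q)})$ with $I$ squarefree. Then $\operatorname{Supp}K/J=V(I)$, and for every prime $P\supseteq I$,*
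$$\operatorname{depth}(K/J)_P=\min\{\operatorname{depth}(S/J)_P,\ \operatorname{depth}(S/K)_P+1\}.$$

*Proof.* In both cases the following holds:
$$\text{if } u\in J\text{ is a monomial and }x_j\mid u,\text{ then }u/x_j\in K.\tag{$*$}$$
For $\mathbf b\in\mathbb N^n$, put $\mathcal K^{\mathbf b}(J)=\{F\subseteq\operatorname{supp}\mathbf b: x^{\mathbf b}/x_F\in J\}$. The Koszul complex gives isomorphisms
$$\operatorname{Tor}_i(J,k)_{\mathbf b}\cong\widetilde H_{i-1}(\mathcal K^{\mathbf b}(J);k)$$
that are natural in $J$.

If $\mathcal K^{\mathbf b}(J)$ is not void, choose $j$ with $b_j>0$. By $(*)$, we have $F+j\in\mathcal K^{\mathbf b}(K)$ for every $F\in\mathcal K^{\mathbf b}(J)$. So the inclusion $\mathcal K^{\mathbf b}(J)\subseteq\mathcal K^{\mathbf b}(K)$ factors through a cone. Hence all maps $\operatorname{Tor}_i(J,k)\to\operatorname{Tor}_i(K,k)$ vanish. It follows that $K/J\ne0$ and
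$$\operatorname{pd}K/J=\max\{\operatorname{pd}S/J,\ \operatorname{pd}S/K-1\}.$$

Given $P\supseteq I$, set the variables outside $P$ equal to $1$. This gives nonzero proper ideals $J'\subseteq K'$ satisfying $(*)$ in the polynomial ring $(S',\mathfrak m')$ on the variables in $P$. They extend to $J_P$ and $K_P$ under the flat local map $S'_{\mathfrak m'}\to S_P$. This map preserves minimal free resolutions, so the same conclusions hold over $S_P$. Now apply the Auslander–Buchsbaum formula. Finally, $K/J$ clearly vanishes outside $V(I)$. ∎

The same localization argument shows that (Q1) holds at every prime. We record the consequences.

**Corollary 2.2.** *If $K/J$ satisfies $(S_\ell)$, then so does $S/J$. The converse holds if $S/K$ satisfies $(S_\ell)$. In particular, the converse holds if $I$ is squarefree and $r=1$.*

**Proof of Theorem C.** For $q=2$, use Corollary 2.2. For $q\ge3$, combine it with (Q4). ∎

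## 3. Squarefree ideals whose square satisfies $(S_2)$

Recall that $k[\Delta]$ satisfies $(S_2)$ if and only if all links of dimension at least $1$ are connected. Such a complex is pure. It is also *strongly connected*: any two facets are joined by a chain of facets in which consecutive members share a *ridge*, that is, a face of codimension one.

We call such a complex a *normal pseudomanifold* if every ridge lies in exactly two facets. We include $\{\emptyset\}$ and the $0$-sphere. Links of normal pseudomanifolds are again normal pseudomanifolds.

The *core* of $\Delta$ is the link of the set of *cone vertices*, which are the vertices lying in every facet.

The first lemma is a variant of the classical Gorenstein criterion [St, Theorem II.5.1], which is also the tool used in [RTY].

**Lemma 3.1.** *Suppose that all links of dimension at least $1$ are connected, all $0$-dimensional links have at most two vertices, and no link is a path with three or more edges. Then the core of $\Delta$ is a normal pseudomanifold. In particular, this holds if $k[\Delta]$ satisfies $(S_2)$ and is Gorenstein at all primes of height at most $2$.*

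*Proof.* Let $G$ be a facet and $a\in G$, and suppose that $G-a$ lies in no other facet. It suffices to show that $a$ is a cone vertex.

Let $G'=G-g+g'$ be a facet adjacent to $G$. Then $g\ne a$. The link of $G-a-g$ is a connected graph of maximum degree at most $2$. It contains the edges $ga$ and $ag'$, and $g$ has degree $1$. So it is a path, and by hypothesis it is the path $g,a,g'$. Thus $a\in G'$, and $G'-a$ lies in no other facet. By strong connectivity, $a$ lies in every facet.

For the last assertion, note that neither a set of three or more points nor a path with three or more edges is Gorenstein. ∎

**Lemma 3.2.** *Assume (T). Then the vertices other than $b$ that are not adjacent to a given vertex $b$ form a face. Consequently, $0$-dimensional links have at most two vertices. If moreover $\Delta$ is a normal pseudomanifold, then (D) holds.*

*Proof.* Suppose that the non-neighbors of $b$ contain a circuit $C$. The circuits inside $C+b$ are $C$ and the sets $bt$ with $t\in C$. No two of them are disjoint. But $C$, $bt$ and $bt'$ have empty intersection when $t\ne t'$. This contradicts (T). The second assertion follows by applying the first to a $0$-dimensional link.

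For the third, let $\Gamma$ be a link of dimension at least $1$. Suppose that $a,b$ are nonadjacent in $\Gamma$ and have no common neighbor. All vertices of $\operatorname{st}_\Gamma(a)$ are non-neighbors of $b$, so they form a face. Hence $a$ lies in only one facet of $\Gamma$. This is impossible, since a ridge containing $a$ lies in two facets. ∎

The next two lemmas treat complexes with and without a missing edge. For a vertex $a$ and a face $F$ with $F+a\notin\Delta$, define
$$\gamma(F)=\bigcup\{C-a:\ C\subseteq F+a\text{ is a circuit}\}.$$
This is a nonempty subset of $F$, and $F\subseteq F'$ implies $\gamma(F)\subseteq\gamma(F')$.

**Lemma 3.3.** *Assume (T), and let $ab$ be a circuit. Then $\gamma(F)+b\in\Delta$ for every face $F$ with $F+a\notin\Delta$.*

*Proof.* Suppose not. Then $b\notin F$, and there is a circuit $E'+b$ with $\emptyset\ne E'\subseteq\gamma(F)$. So there are sets $E,E'\subseteq F$ such that $E+a$ and $E'+b$ are circuits and $E\cap E'\ne\emptyset$. Among all such pairs, choose one with $|E\cup E'|$ minimal.

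The circuits $ab$, $E+a$ and $E'+b$ have empty intersection, so their union contains two disjoint circuits. Each of these meets $\{a,b\}$, because $F$ is a face. They therefore have the form $D+a$ and $D'+b$, where $D,D'\subseteq E\cup E'$ are disjoint.

If $D\subseteq E$, then $D=E$, and so $D'\subseteq E'\setminus E\subsetneq E'$. This is impossible because $E'+b$ is a circuit. Hence $D$ meets $E'\setminus E$. By symmetry, $D'$ contains an element $e\in E\setminus E'$. Then $e\notin D\cup E'$, so the pair $(D,E')$ contradicts minimality. ∎

**Lemma 3.4.** *Let $\Delta$ be a normal pseudomanifold of dimension at least $2$ that satisfies (T) and in which any two vertices are adjacent. If $abc$ is a circuit, then there is a vertex $v\notin\{a,b,c\}$ such that $vab$, $vac$ and $vbc$ are faces.*

*Proof.* By Lemma 3.2, (D) holds. Choose $R$ maximal subject to
$$c\in R,\qquad a,b\notin R,\qquad R+a\in\Delta,\qquad R+b\in\Delta.$$
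In $\operatorname{lk}R$, the vertices $a$ and $b$ are nonadjacent and have no common neighbor. By (D), $\operatorname{lk}R$ has dimension $0$. So its only vertices are $a$ and $b$.

Suppose that no vertex $v$ as in the statement exists. For $t\in R-c$, the sets $tac$ and $tbc$ are faces, so $tab$ is not. Thus $tab$ is a circuit for every $t\in R$, including $t=c$.

Applying (D) to $\operatorname{lk}(c)$ gives a vertex $w\notin\{a,b,c\}$ with $wac,wbc\in\Delta$. We need a vertex outside $R+a+b$. To obtain one, apply (D) instead to the nonadjacent vertices $a,c$ of $\operatorname{lk}(b)$. This gives $u\notin\{a,b,c\}$ with $uab\in\Delta$, and hence $u\notin R$.

Since $u$ is not a vertex of $\operatorname{lk}R$, there is a circuit $C$ with $u\in C\subseteq R+u$. All circuits have at least three elements, so we can choose distinct $t,t'\in C-u$. The circuits $C$, $tab$ and $t'ab$ have empty intersection. Hence $C+a+b$ contains two disjoint circuits.

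One of these avoids $u$, and so lies in $R+a+b$. Since $R+a$ and $R+b$ are faces, it contains both $a$ and $b$. Having at least three elements, it also contains an element of $C$. The other circuit is then a proper subset of $C$, a contradiction. ∎

**Proposition 3.5.** *A normal pseudomanifold satisfying (T) is orientable over $\mathbb Z$.*

*Proof.* We use induction on the dimension. The statement is clear in dimension at most $1$, so assume $\dim\Delta\ge2$.

For a nonempty face $F$, let $\mathcal O(F)$ be the set of ways to orient the facets containing $F$ so that they are coherent along every ridge containing $F$. The complex $\operatorname{lk}F$ is strongly connected, and it is orientable by induction. So $\mathcal O(F)$ consists of two opposite elements. For $F\subseteq F'$, the restriction map $\mathcal O(F)\to\mathcal O(F')$ is a bijection.

*Case 1: there is a circuit $ab$.* Fix $o_b\in\mathcal O(\{b\})$. For a face $F\notin\operatorname{st}(a)$, Lemma 3.3 gives bijections
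$$\mathcal O(\{b\})\longrightarrow\mathcal O(\gamma(F)+b)\longleftarrow\mathcal O(\gamma(F))\longrightarrow\mathcal O(F).$$
Let $o_F\in\mathcal O(F)$ be the element corresponding to $o_b$. Since $\gamma$ is monotone, $o_F$ restricts to $o_{F'}$ whenever $F\subseteq F'$.

Let $\zeta$ be the sum of the facets $G$ not containing $a$, each oriented by $o_G$. This sum is nonempty, since it includes the facets containing $b$. Every ridge outside $\operatorname{st}(a)$ cancels in $\partial\zeta$. So $\partial\zeta$ is a cycle in the cone $\operatorname{st}(a)$, and $\partial\zeta=\partial\zeta'$ for an integral chain $\zeta'$ in $\operatorname{st}(a)$.

Then $\zeta-\zeta'$ is a top-dimensional cycle in which some coefficient is $\pm1$. By strong connectivity, all its coefficients are $\pm1$. Thus $\Delta$ is orientable.

*Case 2: any two vertices are adjacent.* Choose $o_v\in\mathcal O(\{v\})$ for each vertex $v$. Put $\varepsilon_{uv}=1$ if $o_u$ and $o_v$ agree in $\mathcal O(uv)$, and $\varepsilon_{uv}=-1$ otherwise. For every triangle $abc\in\Delta$ we have
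$$\varepsilon_{ab}\varepsilon_{bc}\varepsilon_{ac}=1.$$
The same identity holds when $abc\notin\Delta$: multiply the identities for the three triangles supplied by Lemma 3.4.

Now fix a vertex $u$, and replace $o_v$ by $\varepsilon_{uv}o_v$ for each $v\ne u$. All signs become $1$, so the $o_v$ glue to an orientation of $\Delta$. ∎

Case 1 is close in spirit to Barmak's argument for independence complexes of triangle-free graphs [Ba].

**Theorem 3.6.** *For $I=I_\Delta$, the following are equivalent:*

(i) *$S/I^2$ satisfies $(S_2)$;*

(ii) *$\Delta$ satisfies (T), and its core is a normal pseudomanifold;*

(iii) *$I^2=I^{(2)}$, and $S/I$ is quasi-Gorenstein.*

*Proof.* (i)⇒(ii). The ring $S/I^2$ has no embedded primes, so $I^2=I^{(2)}$. By (Q2) and (Q3), conditions (T) and (D) hold. By (D) and Lemma 3.2, the hypotheses of Lemma 3.1 are satisfied.

(ii)⇒(i). The core satisfies (D) by Lemma 3.2. Every link of $\Delta$ is a cone or a link of the core, so $\Delta$ satisfies (D). Now apply (Q2) and (Q3).

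(iii)⇒(ii). Use (Q2) and Lemma 3.1.

(ii)⇒(iii). By (Q2), $I^2=I^{(2)}$. Cone vertices only adjoin polynomial variables, so we may assume that $\Delta$ equals its core. Put $d=\dim k[\Delta]$.

We use Gräbe's description [Gr] of the canonical module $\omega$. It is $\mathbb N^n$-graded, and $\omega_{\mathbf u}=0$ unless $F=\operatorname{supp}\mathbf u$ is a face. In that case
$$\omega_{\mathbf u}\cong\widetilde H_{d-1}\bigl(\Delta,\{G\in\Delta:F\not\subseteq G\};k\bigr).$$
Multiplication by the variables is induced by the inclusions of pairs.

By Proposition 3.5, $\Delta$ has a fundamental class. Since links are strongly connected pseudomanifolds, each group above is one-dimensional and is spanned by the image of this class. Hence $\omega\cong k[\Delta]$. ∎

## 4. Polarization and the proof of Theorem A

Let $m_i$ be the largest exponent of $x_i$ in a minimal generator of $I$, with $m_i=1$ if $x_i$ does not occur. Let
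$$\widetilde I=I_{\widetilde\Delta}\subseteq\widetilde S=k[x_{ij}:1\le j\le m_i]$$
be the polarization of $I$. The differences $x_{ij}-x_{i1}$ with $j\ge2$ form a sequence $\boldsymbol\theta=\theta_1,\dots,\theta_s$. This sequence is regular on $\widetilde S/\widetilde I$, with quotient $S/I$.

Mantero and Xie [MX] used polarization for Cohen–Macaulay squares. We need a version for $(S_2)$ and arbitrary powers. The first step is standard.

**Lemma 4.1.** *Let $B$ be a graded quotient of $\widetilde S$ on which $\boldsymbol\theta$ is regular. If $A=B/\boldsymbol\theta B$ satisfies $(S_2)$, then so does $B$. If in addition $A$ is Gorenstein at all primes of height at most $2$, then so is $B$.*

*Proof.* A standard graded algebra satisfying $(S_2)$ is equidimensional. Let $c$ be the codimension of $A$ over $S$, which is also the codimension of $B$ over $\widetilde S$.

For $j>c$, consider the closed cone $X_j=\{P:\operatorname{pd}_{\widetilde S_P}B_P\ge j\}$. Its intersection with $V(\boldsymbol\theta)$ is the corresponding locus for $A$. By $(S_2)$, that locus has codimension at least $j+2$ in $\operatorname{Spec}S$. Cutting a cone by $s$ linear forms lowers its dimension by at most $s$. So $X_j$ has codimension at least $j+2$ in $\operatorname{Spec}\widetilde S$. Thus every $B_P$ is Cohen–Macaulay or has depth at least $2$.

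The same dimension count, applied to the non-Gorenstein locus, proves the second assertion. ∎

**Lemma 4.2.** *If $I$ is generically a complete intersection and $S/I^q$ satisfies $(S_2)$, then so does $\widetilde S/\widetilde I^{\,q}$.*

*Proof.* Put $B=\widetilde S/\widetilde I^{\,q}$, so that $B/\boldsymbol\theta B=S/I^q$. By Lemma 4.1, it suffices to show that $\boldsymbol\theta$ is regular on $B$.

An associated prime $P$ of $B/\boldsymbol\theta B$ is the preimage of a minimal prime of $I$. The quotient of $(\widetilde S/\widetilde I)_P$ by the regular sequence $\boldsymbol\theta$ is therefore an Artinian complete intersection. So $\widetilde I_P$ is a complete intersection. Hence $B_P$ is Cohen–Macaulay, and its system of parameters $\boldsymbol\theta$ is regular.

Regularity at these primes implies regularity on $B$ (compare [EHV]). We recall the proof, which is by induction on $s$. Put $B'=B/(\theta_1,\dots,\theta_{s-1})B$, and let $N$ be the $\theta_s$-power torsion of $B'$. Then $N/\theta_sN$ embeds in $B'/\theta_sB'$ and vanishes at all associated primes of that module. So $N/\theta_sN=0$, and $N=0$ by the graded Nakayama lemma.

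Now let $Q\in\operatorname{Ass}B'$, and let $P$ be minimal over $Q+(\theta_s)$. Then $\operatorname{depth}B'_P\le\dim(\widetilde S/Q)_P=1$, so $P\in\operatorname{Ass}(B'/\theta_sB')$. Thus $\theta_1,\dots,\theta_{s-1}$ is regular on $B_P$, and hence on $B_Q$. The induction hypothesis now applies to this shorter sequence. ∎

The next lemma extends an observation of Bruns and Herzog [BH] on Gorenstein monomial ideals. Let $\varphi:S\to S$ be the $k$-algebra map with $\varphi(x_i)=x_i^{m_i}$.

**Lemma 4.3.** *If the core of $\widetilde\Delta$ is a normal pseudomanifold, then $I=\varphi(\sqrt I)S$.*

*Proof.* Suppose $m_i\ge2$, and put $x=x_{i1}$ and $y=x_{im_i}$. Some circuit contains both $x$ and $y$, so both are vertices of the core.

Every circuit containing $y$ contains $x$. Hence every facet of the core contains $x$ or $y$. If a facet contains exactly one of them, removing that vertex gives a ridge, and the second facet on this ridge must contain the other. So the transposition of $x$ and $y$ is an automorphism of the core.

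It follows that every circuit containing $x$ contains $y$. In other words, $x_i$ has exponent $0$ or $m_i$ in every minimal generator of $I$. ∎

**Proof of Theorem A.** By Corollary 2.2, $(S_\ell)$ passes from $I^r/I^q$ to $S/I^q$.

Let $q\ge3$. If $S/I^q$ satisfies $(S_2)$, then $\widetilde I$ is a complete intersection by Lemma 4.2 and (Q4). Hence so is $I$. Conversely, if $I$ is a complete intersection, then all $S/I^t$ are Cohen–Macaulay, and so is $I^r/I^q$ by Lemma 2.1. This proves (2), and it proves (1) for $q\ge3$.

Let $q=2$. Each hypothesis in (1), (3) and (4) implies that $S/I^2$ satisfies $(S_2)$ or that $S/I$ is quasi-Gorenstein. In both cases the core of $\widetilde\Delta$ is a normal pseudomanifold. In the first case this follows from Lemma 4.2 and Theorem 3.6, and in the second from Lemmas 4.1 and 3.1. By Lemma 4.3, we may therefore assume that $I=\varphi(\sqrt I)S$.

The map $\varphi$ is finite and faithfully flat. Base change along it preserves local depths and dimensions. So it preserves and reflects every Serre condition, including the equality $I^2=I^{(2)}$, which is $(S_1)$ for $S/I^2$. It also commutes with Ext and annihilators, and it preserves minimal numbers of generators of graded modules. So it preserves and reflects the quasi-Gorenstein property. We may thus assume that $I$ is squarefree.

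Now (1) is Corollary 2.2, and (3) follows from Theorem 3.6. Neither the equality $I=\varphi(\sqrt I)S$ nor condition (ii) of that theorem involves $k$, which gives the independence of the field.

For (4), the ring $S/I^2$ is Cohen–Macaulay by (1), and hence $S/I$ is Cohen–Macaulay by (Q1). It is quasi-Gorenstein by (3), so it is Gorenstein. ∎

## 5. Proof of Theorem B

Put $m=d-3\ge1$. The vertices are $1,\dots,8$, read modulo $8$, together with $Y=\{y_1,\dots,y_m\}$ and $Z=\{z_1,\dots,z_m\}$. Let $\Delta$ be the complex with circuits
$$\{i,i+1\},\qquad y_jz_j,\qquad 15y_j,\qquad 26z_j,\qquad 37Z,\qquad 48Y,$$
for $i\in\mathbb Z/8$ and $1\le j\le m$. Here $37Z$ means $\{3,7\}\cup Z$, and similarly for $48Y$. Put $I=I_\Delta$.

Two symmetries of $\Delta$ will be used. The first is $i\mapsto i+4$, fixing $Y$ and $Z$. The second is $i\mapsto3-i$ combined with $y_j\leftrightarrow z_j$.

### Step 1: $\Delta$ is a PL sphere of dimension $d-1$

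Let $\Sigma$ be the complex on $\mathbb Z/8$ with circuits $\{i,i+1\}$, $15$ and $26$. Eight of its facets are the triangles $\{i,i+3,i+6\}$. They form an annulus bounded by the cycles $1,3,5,7$ and $2,4,6,8$. The other facets are $137$, $357$, $248$ and $468$, and they cap these two cycles. So $\Sigma$ is a $2$-sphere.

Let $\Lambda$ be the boundary of the cross-polytope with antipodal pairs $y_jz_j$. In the sphere $\Sigma*\Lambda$, the faces $37Z$ and $48Y$ have links $\partial(15)$ and $\partial(26)$. Their stars are disjoint. The two bistellar flips
$$37Z*\partial(15)\ \rightsquigarrow\ \partial(37Z)*15,\qquad 48Y*\partial(26)\ \rightsquigarrow\ \partial(48Y)*26$$
produce exactly $\Delta$. Hence $S/I$ is Gorenstein of dimension $d$ over every field.

### Step 2: $I^2=I^{(2)}$

By (Q2), it suffices to verify (T) for three circuits $C_1,C_2,C_3$. Suppose that one of them contains $15$ or $37$ and another contains $26$ or $48$. Then their union contains two disjoint circuits of the form $\{i,i+1\}$, and we are done.

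By symmetry, we may therefore assume that all three belong to the family
$$\{i,i+1\},\qquad y_jz_j,\qquad 15y_j,\qquad 37Z.$$
If the intersection of two of them lies in the third, those two serve as $N,N'$ in (T). Otherwise there are vertices $v_1,v_2,v_3$ such that $v_i\in C_j$ exactly when $i\ne j$.

Join two vertices when they lie in a common member of the displayed family. Then $v_1v_2v_3$ is a triangle in the resulting graph. The only triangles of this graph are the sets $15y_j$ and the triples inside $37Z$. But the only member containing $1y_j$ is $15y_j$, and the only member containing two vertices of $37Z$ is $37Z$. So some $C_i$ contains all of $v_1,v_2,v_3$, a contradiction.

### Step 3: a formula for local cohomology

Fix $i<d$ and a multidegree $\mathbf u$. Put $U=\{v:u_v<0\}$ and $V=\{v:u_v>0\}$. By Takayama's formula ([Ta]; see also [MT]), the space $H^i_{\mathfrak m}(S/I^{(2)})_{\mathbf u}$ vanishes unless $U\in\Delta$. In that case it is isomorphic to $\widetilde H^{i-|U|-1}(\Delta_{\mathbf u};k)$. Here $\Delta_{\mathbf u}$ is generated by the sets $G\setminus U$, where $G\supseteq U$ is a facet with $\sum_{v\notin G}u_v\le1$.

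Suppose that this group is nonzero. We can exclude three situations:

- If some $u_v\ge2$, then $\Delta_{\mathbf u}$ is void or a cone with apex $v$.
- Otherwise, if $|V|\le1$, then $\Delta_{\mathbf u}$ is the sphere $\Gamma=\operatorname{lk}U$, which contributes only when $i=d$.
- If $V-v\notin\Gamma$ for some $v\in V$, then $\Delta_{\mathbf u}$ is again void or a cone with apex $v$.

Therefore $|V|\ge2$, every $V-v$ is a face of $\Gamma$, and
$$\Delta_{\mathbf u}=\bigcup_{v\in V}\operatorname{st}_\Gamma(V-v).$$
Let $L$ be the intersection of all these stars. The intersection of any nonempty proper subfamily is a cone. So Mayer–Vietoris gives
$$H^i_{\mathfrak m}(S/I^2)_{\mathbf u}\cong\widetilde H^{i-|U|-|V|}(L;k).$$

If $F\in L$, then any circuit in $F\cup U\cup V$ must contain $V$. So if no circuit of $\Delta$ contained $V$, then $L$ would be the cone $\operatorname{st}_\Gamma(V)$. Hence *$V$ lies in a circuit of $\Delta$*.

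Choose any $a\in V$. Put $W=(U\cup V)-a$ and $B=\operatorname{lk}_\Delta W$. Then $B$ is a sphere of dimension $d-|U|-|V|$. If a face $F$ of $L$ meets $V$, then $F\cup V\in L$. So the vertex map sending $V$ to $a$ is a deformation retraction of $L$ onto $L\cap B$. Define
$$\mathcal E=\{C\text{ a circuit of }\Delta:\ a\in C,\ V\not\subseteq C,\ W\cup(C-a)\in\Delta\}.$$

A face $F$ of $B$ lies outside $L$ if and only if $F\cup U\cup(V-v)$ contains a circuit for some $v\in V-a$. This happens if and only if $F\supseteq C\setminus(U\cup V)$ for some $C\in\mathcal E$. Thus the complement of $L\cap B$ in $B$ is the union of the open stars of these nonempty faces. The nerve of this cover is
$$\mathcal N=\Bigl\{\mathcal A\subseteq\mathcal E:\ W\cup\bigcup_{C\in\mathcal A}(C-a)\in\Delta\Bigr\}.$$
Alexander duality and the nerve lemma now give
$$H^i_{\mathfrak m}(S/I^2)_{\mathbf u}\cong\widetilde H_{d-1-i}(\mathcal N;k).\tag{$**$}$$

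### Step 4: computing the nerve

Since $i<d$ and the group is nonzero, $\mathcal N$ is not the full simplex on $\mathcal E$. So there is a circuit
$$D\subseteq W\cup\bigcup_{C\in\mathcal E}(C-a).$$
This circuit avoids $a$. The set $D\setminus W$ is nonempty and lies in no single member of $\mathcal E$, so it has at least two elements.

Suppose first that $V$ meets $\mathbb Z/8$. By symmetry, we may take $a=1$ or $a=3$.

- If $a=1$, then $D\setminus W\subseteq\{2,5,8\}\cup Y$. This forces $D=48Y$, with $4\in W$ and some $y_j\notin W$. Then $15y_j\in\mathcal E$, so $W+5$ is a face containing $45$. This is impossible.
- If $a=3$, then $D\setminus W\subseteq\{2,4,7\}\cup Z$. This forces $D=26z_j$, with $6\in W$ and $z_j\notin W$. Then $37Z\in\mathcal E$, so $W+7$ is a face containing $67$. This is impossible.

So $V\subseteq Y\cup Z$, and by symmetry we may take $a=y_j$. The circuits containing $a$ are $y_jz_j$, $15y_j$ and $48Y$. Since $V$ lies in one of them, either $V\subseteq Y$ or $V=y_jz_j$.

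If $V\subseteq Y$, then $\mathcal E\subseteq\{y_jz_j,\,15y_j\}$. The circuit $D$ would then contain $z_j$ together with $1$ or $5$, and no circuit does.

Hence $V=y_jz_j$, and necessarily $\mathcal E=\{15y_j,\,48Y\}$. Since $U\cup\{1,5\}$ is a face, $U\subseteq\{1,3,5,7\}\cup Z$. Since $U\cup\{4,8\}\cup(Y-y_j)$ is a face and $z_j\notin U$, it follows that $U=\emptyset$.

Conversely, take $\mathbf u=\mathbf e_{y_j}+\mathbf e_{z_j}$. The derivation of $(**)$ applies to this degree, and $\mathcal E=\{15y_j,\,48Y\}$. Since $45$ is a nonface, $\mathcal N$ consists of two points.

We conclude that $H^i_{\mathfrak m}(S/I^2)=0$ for $i<d-1$, and that $H^{d-1}_{\mathfrak m}(S/I^2)$ has length $m$. So $S/I^2$ has depth $d-1$ at $\mathfrak m$. By local duality, it is Cohen–Macaulay at every other prime. It therefore satisfies $(S_{d-1})$ but is not Cohen–Macaulay. By Theorem A(1), the same holds for $I/I^2$. ∎

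## References

[Ba] J. A. Barmak, *Star clusters in independence complexes of graphs*, Adv. Math. 241 (2013).

[BH] W. Bruns and J. Herzog, *On multigraded resolutions*, Math. Proc. Cambridge Philos. Soc. 118 (1995).

[EHV] D. Eisenbud, M. Herrmann and W. Vogel, *Remarks on regular sequences*, Nagoya Math. J. 67 (1977).

[Gr] H.-G. Gräbe, *The canonical module of a Stanley–Reisner ring*, J. Algebra 86 (1984).

[HM] T. H. Hà and N. C. Minh, *Cohen–Macaulay higher conormal and Kähler differential modules of squarefree monomial ideals*, arXiv:2609.18071.

[HRT] D. T. Hoang, G. Rinaldo and N. Terai, *Cohen–Macaulay and $(S_2)$ properties of the second power of squarefree monomial ideals*, Mathematics 7 (2019).

[HT] D. T. Hoang and T. N. Trung, *A characterization of triangle-free Gorenstein graphs and Cohen–Macaulayness of second powers of edge ideals*, J. Algebraic Combin. 43 (2016).

[HTT] J. Herzog, Y. Takayama and N. Terai, *On the radical of a monomial ideal*, Arch. Math. 85 (2005); arXiv:math/0412140.

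[MT] N. C. Minh and N. V. Trung, *Cohen–Macaulayness of monomial ideals and symbolic powers of Stanley–Reisner ideals*, Adv. Math. 226 (2011); arXiv:1003.2152.

[MX] P. Mantero and Y. Xie, *On the Cohen–Macaulayness of the conormal module of an ideal*, J. Algebra 372 (2012); arXiv:1103.5518.

[NV] H. D. Nguyen and T. Vu, *Powers of sums and their homological invariants*, J. Pure Appl. Algebra 223 (2019); arXiv:1607.07380.

[RTY] G. Rinaldo, N. Terai and K. Yoshida, *On the second powers of Stanley–Reisner ideals*, J. Commut. Algebra 3 (2011); arXiv:1203.1969.

[St] R. P. Stanley, *Combinatorics and Commutative Algebra*, 2nd ed., Birkhäuser, 1996.

[Ta] Y. Takayama, *Combinatorial characterizations of generalized Cohen–Macaulay monomial ideals*, Bull. Math. Soc. Sci. Math. Roumanie 48 (2005).

[TT] N. Terai and N. V. Trung, *Cohen–Macaulayness of large powers of Stanley–Reisner ideals*, Adv. Math. 229 (2012); arXiv:1009.0833.

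Numbered statements in [MX], [RTY] and [TT] refer to the arXiv versions.
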